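\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\def\qedf{\hfill $\Box$}
\def\E{{\rm E}}
\def\kl{{\rm kl}}

\title{{\bf On embedding random regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$ of order $n$, let $\kappa(H)$ be the infimum of those $\kappa$ for which every graph of order $n$ and minimum degree at least $(1-1/\kappa)n$ contains $H$. For bounded degree graphs of small band-width $\kappa(H)\le\chi(H)+o(1)$, and this is known to fail for some expanders. We prove that typical expanders nevertheless obey the chromatic bound. If $H$ is a random $\Delta$-regular graph, then almost surely $\kappa(H)<\chi(H)+1$ for every fixed $\Delta\ge3$, and $\chi(H)-1<\kappa(H)<\chi(H)$ for all $\Delta$ outside a set of density zero. In fact, we determine $\kappa(H)$ up to an additive error which tends to zero with $1/\Delta$. We also find the asymptotic value of $\kappa(H)$ for random regular bipartite graphs.
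\end{abstract}

\section{Notation}

We write $N(x)$ for the neighborhood of a vertex, $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree, and $\chi(G)$ for the chromatic number. By $H\subset G$ we mean that $G$ contains a copy of $H$. The degree $\Delta$ of a random regular graph is fixed, and its order $n$ tends to infinity with $\Delta n$ even. An event holds {\it a.a.s.} if its probability tends to 1. Logarithms are natural, and $a\ll b$ means that $a$ is small enough in terms of $b$.

The set $[q]=\{1,\dots,q\}$ carries the uniform probability measure. Averages $\E$, inner products and norms refer to this measure, and a matrix acts by $(Bh)(x)=\E_yB(x,y)h(y)$. A {\it density} is a non-negative function $\mu$ of mean 1, and $D(\mu)=\E\,\mu\log\mu$. A {\it coupling} is a density on $[q]^2$ all of whose rows and columns are densities. A {\it kernel} is a symmetric coupling. A kernel has eigenvalue 1 on the constants, and we call its other $q-1$ eigenvalues {\it nontrivial}. Finally,
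$$\kl(u,p)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}.$$

\section{Introduction}

Which parameter of a graph $H$ decides how large a minimum degree forces $H$ as a spanning subgraph? The following notation is convenient for comparing the answers.

\begin{definition}
Let $H$ be a graph of order $n$. Then $\kappa(H)$ is the infimum of the real numbers $\kappa\ge1$ such that $H\subset G$ for every graph $G$ of order $n$ with $\delta(G)\ge(1-1/\kappa)n$.
\end{definition}

Tur\'an graphs show that $\kappa(H)\ge\chi(H)-1-o(1)$ when $\chi(H)$ is bounded. By the Hajnal--Szemer\'edi Theorem~\cite{HSz}, $\kappa(H)\le\chi(H)$ for clique factors. The chromatic number stays in control as long as $H$ does not expand. Call $H$ {\it well-separable} if the removal of $o(n)$ vertices breaks it into components of order $o(n)$.

\begin{theorem}[Csaba~\cite{Cs}]\label{csaba}
If $H$ is well-separable, has bounded degree and $\chi(H)\ge2$, then $\kappa(H)\le2(\chi(H)-1)+o(1)$.
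\end{theorem}

The next result was conjectured by Bollob\'as and Koml\'os.

\begin{theorem}[B\"ottcher--Schacht--Taraz~\cite{BST}]\label{bst}
If $H$ has bounded degree and band-width $o(n)$, then $\kappa(H)\le\chi(H)+o(1)$.
\end{theorem}

Some assumption on $H$ is needed here: as observed in~\cite{Cs}, random regular bipartite graphs have $\kappa(H)\to\infty$ as the degree grows. For expanders the known bounds are in terms of $\Delta=\Delta(H)$. We have $\kappa(H)\le\Delta+1$ for large $n$ by the bounded degree case of the Bollob\'as--Eldridge--Catlin conjecture, proved by Kim and Liu (see~\cite{KKZ}) and by Lin and Yang~\cite{LY}. Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} showed that the largest value of $\kappa(H)$ among bipartite graphs has order $\Delta/\log\Delta$. Kang, Kim and Zhang~\cite{KKZ} extended the upper bound to graphs whose neighborhoods have bounded fractional chromatic number. Their theorem covers random regular graphs, and determines $\kappa(H)$ for them up to a large constant factor. Packings of a random graph with one graph given in advance were studied, also up to constant factors, by Bollob\'as, Janson and Scott~\cite{BJS}.

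We show that for almost all regular graphs the chromatic number is the right parameter after all. Put
$$f(x)=(2x-1)\log x,\qquad\mbox{and define $k_\Delta>1$ by } f(k_\Delta)=\Delta .$$
Thus $k_\Delta\sim\Delta/(2\log\Delta)$. A first moment argument of Molloy and Reed (see~\cite{KPW}) shows that a random $\Delta$-regular graph a.a.s.\ has $\chi(H)>k_\Delta$.

\begin{theorem}\label{every}
Let $\Delta\ge3$ and let $H$ be a random $\Delta$-regular graph. Then a.a.s.
$$\kappa(H)<\lfloor k_\Delta\rfloor+2\le\chi(H)+1 .$$
\end{theorem}

Since $\chi(H)\ge3$, the conclusion of Theorem~\ref{csaba} holds for almost all regular graphs of every degree, although these graphs are expanders. Note that the host graph may be chosen after $H$ is revealed. Our main result locates the threshold much more precisely.

\begin{theorem}\label{sharp}
There is a constant $C$ such that for every sufficiently large $\Delta$ a random $\Delta$-regular graph $H$ a.a.s.\ satisfies
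$$k_\Delta-C\,\frac{\log\log\Delta}{\log\Delta}\le\kappa(H)\le k_\Delta+\frac C{\log\Delta}.$$
\end{theorem}

\begin{corollary}\label{chi}
For all $\Delta$ outside a set of density zero, a random $\Delta$-regular graph $H$ a.a.s.\ satisfies $\chi(H)-1<\kappa(H)<\chi(H)$. In particular, every graph $G$ of order $n$ with $\delta(G)\ge(1-1/\chi(H))n$ contains $H$.
\end{corollary}

So for these degrees the Bollob\'as--Koml\'os bound holds for almost all graphs, with no band-width condition and no error term. We can also settle the example of~\cite{Cs}.

\begin{theorem}\label{bip}
A random $\Delta$-regular bipartite graph $H$ with two classes of size $n/2$ a.a.s.\ satisfies $\kappa(H)=(1+o(1))\Delta/(2\log\Delta)$, where $o(1)\to0$ as $\Delta\to\infty$.
\end{theorem}

When the host is a Tur\'an graph, our problem is the coloring problem for random regular graphs. We build on its solution. The second moment method for colorings is due to Achlioptas and Naor~\cite{AN}, and was adapted to regular graphs by Achlioptas and Moore~\cite{AM}. Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} combined it with small subgraph conditioning. Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH}, using work of Coja-Oghlan and Vilenchik~\cite{CV}, proved that $k$-colorability is lost at $\Delta=f(k)-O(1)$. The heart of these proofs is an inequality about the target graph $K_k$. We prove such inequalities for {\it every} target graph of large minimum degree, with bounds which do not depend on the order of the target (Lemmas~\ref{kernel1} and~\ref{kernel2}). This independence allows us to take a reduced graph as the target.

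The third section collects the tools. In the fourth section we prove Theorem~\ref{every}, and then strengthen it to the upper bound of Theorem~\ref{sharp}. The lower bound and Corollary~\ref{chi} are proved in the fifth section, and Theorem~\ref{bip} in the sixth.

\section{A review of tools for the proof}

We only need the following consequence of the Degree Form of Szemer\'edi's Regularity Lemma; see~\cite{KS,Cs}.

\begin{lemma}\label{rl}
For $0<\varepsilon<d/2$ there is an $M$ with the following property. Every sufficiently large graph $G$ of order $n$ with $\delta(G)\ge cn$ has a partition $V_0,V_1,\dots,V_\ell$ and a {\rm reduced graph} $G_r$ on $[\ell]$ such that
\begin{itemize}
\item $\ell\le M$, $|V_0|\le\varepsilon n$, and the {\rm clusters} $V_1,\dots,V_\ell$ have a common size $m$;
\item $\delta(G_r)\ge(c-d-2\varepsilon)\ell$;
\item if $ij\in E(G_r)$, $Y\subset V_j$ and $|Y|>\varepsilon m$, then all but at most $\varepsilon m$ vertices of $V_i$ have at least $d|Y|/2$ neighbors in $Y$.
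\end{itemize}
\end{lemma}

Next we recall two classical inequalities. Let $h$ be a random variable with $\E h=0$, $h\le b$ and $\E h^2\le w^2$, and put $p=w^2/(w^2+b^2)$. Bennett~\cite{Be} (see also \cite[Lemma 2]{Ho}) proved that
\begin{equation}\label{bennett}
\E e^{\lambda h}\le pe^{\lambda b}+(1-p)e^{-\lambda w^2/b}\qquad(\lambda\ge0).
\end{equation}
Hoeffding \cite[Theorem 1]{Ho} proved that for $p<1/2$ and $u\ge p$,
\begin{equation}\label{hoeffding}
\kl(u,p)\ge\frac{(u-p)^2}{1-2p}\log\frac{1-p}p .
\end{equation}
The next lemma says that no kernel is worse than the one belonging to a complete graph.

\begin{lemma}\label{row}
Let $A$ be a kernel and $W=1-A$. Suppose that $W\ge-w$ and $\|W(x,\cdot)\|\le b$ for all $x$, where $w,b>0$. Then the nontrivial eigenvalues of $A$ lie in $[-w,w]$. For every density $\mu$ the number $r=\|W\mu\|/b$ is at most $1$, and
$$D(\mu)\ge\kl(p+(1-p)r,\,p),\qquad\mbox{where } p=w^2/(w^2+b^2).$$
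\end{lemma}

\noindent{\bf Proof:}
The matrix $1+W/w$ is a kernel, hence a contraction. It agrees with $W/w$ on functions of mean zero, and $W$ annihilates constants. So the operator norm of $W$ is at most $w$.

Take a unit vector $g$ with $\langle g,W\mu\rangle=br$, and put $h=Wg$. Then $\E h=0$, $\E h^2\le w^2$, $\E\,\mu h=br$, and $h\le b$ by the Cauchy--Schwarz inequality. In particular $r\le1$. By Jensen's inequality, $D(\mu)\ge\lambda br-\log\E e^{\lambda h}$. Now apply (\ref{bennett}) and take the supremum over $\lambda\ge0$. This supremum equals $\kl(u,p)$, where $ub-(1-u)w^2/b=br$, that is, $u=p+(1-p)r$. \qedf

\medskip

We generate $H$ by the pairing model~\cite{W}: each vertex gets $\Delta$ points, and the $\Delta n$ points are paired uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and given this it is uniform. The numbers $X_j$ of $j$-cycles ($j\ge1$) are asymptotically independent Poisson variables with means $\lambda_j=(\Delta-1)^j/(2j)$. We use the small subgraph conditioning method of Robinson and Wormald in the following form, where $(X)_r$ denotes the falling factorial.

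\begin{theorem}[{\cite[Theorem 4.1]{W}}]\label{ssc}
Let the counts $X_j$ be asymptotically independent Poisson variables with means $\lambda_j>0$. Let $Z\ge0$ with $\E Z>0$, and let $\delta_j\ge-1$. Suppose that
\begin{itemize}
\item[(i)] $\E\big(Z\prod_j(X_j)_{r_j}\big)/\E Z\to\prod_j(\lambda_j(1+\delta_j))^{r_j}$ for every finite sequence $(r_j)$;
\item[(ii)] $\sum_j\lambda_j\delta_j^2<\infty$ and $\E Z^2/(\E Z)^2\le\exp(\sum_j\lambda_j\delta_j^2)+o(1)$.
\end{itemize}
Then a.a.s.\ $Z>0$, conditionally on the event that $X_j=0$ whenever $\delta_j=-1$.
\end{theorem}

Let $B$ be a fixed non-negative symmetric $q\times q$ matrix. Color an even number $N$ of points so that color $a$ is used
$$N\mu(a)/q=N/q+z(a)\sqrt{N/q}$$
times. Pair the points at random, and let $\Psi_B$ be the expected product of the weights $B(a,a')$ over all pairs, $a$ and $a'$ being the two colors in a pair.

\begin{lemma}\label{psi}
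{\rm (a)} We have $\Psi_B\le N^{O(1)}\langle\mu,B\mu\rangle^{N/2}$.

{\rm (b)} Let $B$ be a kernel with nontrivial eigenvalues $\beta_2,\dots,\beta_q\in(-1,1)$. If $\mu\ge1/2$, then the factor $N^{O(1)}$ in {\rm (a)} can be replaced by $O(1)$. Uniformly for bounded $z$,
$$\Psi_B\sim\prod_{i=2}^q(1+\beta_i)^{-1/2}\exp\Big(\frac{\beta_iz_i^2}{2(1+\beta_i)}\Big),$$
where the $z_i$ are the coordinates of $z$ in an eigenbasis of $B$ which is orthonormal in the Euclidean sense.
\end{lemma}

\noindent{\bf Proof:}
Fix a density $\nu$, and draw $N/2$ independent ordered pairs of colors with probabilities proportional to $\nu(a)\nu(a')$. Let $p_0$ be the probability of getting the prescribed color counts. Let $p_1$ be the same probability when the weights are $\nu(a)\nu(a')B(a,a')$. Given the counts, the first experiment produces the colors of a uniform pairing. Hence
\begin{equation}\label{tilt}
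\Psi_B=\langle\nu,B\nu\rangle^{N/2}\,p_1/p_0 .
\end{equation}
For $\nu=\mu$ Stirling's formula gives $p_0=\Omega(N^{-(q-1)/2})$, and (a) follows.

In (b) the support of $B$ is a connected non-bipartite graph. So the differences of the vectors $e_a+e_{a'}$ with $B(a,a')>0$ generate all integer vectors of sum zero, and the local central limit theorem applies. For $\nu=1$ the count vector has covariance matrix $(N/q)(I+B/q)$ on the vectors of sum zero in the second experiment, and $(N/q)I$ in the first. This gives the asymptotic formula.

If $\nu=\mu\ge1/2$, then the law of a pair in the second experiment is a mixture which contains the law for $\nu=1$ with weight bounded away from zero. With probability $1-e^{-\Omega(N)}$, linearly many pairs come from this component. Condition on their positions and on the other pairs. The local limit theorem then gives $p_1=O(N^{-(q-1)/2})$. \qedf

\section{Proof of Theorem~\ref{every}}

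The proof has three steps.
\begin{itemize}
\item[](1) Put weights on the edges of the reduced graph so that an entropy inequality holds.
\item[](2) Use this inequality to find a homomorphism from $H$ to the reduced graph which is balanced and locally varied.
\item[](3) Turn the homomorphism into a spanning embedding.
\end{itemize}

\subsection{Weighting the reduced graph}

\begin{definition}
Let $R$ be a graph on $[\ell]$. A kernel $A$ on $[\ell]$ is {\rm suitable} for $R$ if $A(i,j)=0$ whenever $ij\notin E(R)$, $A\le3/2$, every nontrivial eigenvalue $\alpha$ of $A$ has $\Delta\alpha^2<1$, and there is a $\theta<1$ such that
\begin{equation}\label{star}
\frac\Delta2\log\langle\pi,(A\otimes A)\pi\rangle\le\theta D(\pi)\qquad\mbox{for every coupling $\pi$.}
\end{equation}
\end{definition}

Let $W=1-A$. For couplings $\pi,\pi'$ define functions $P,P'$ on $[\ell]^2$ by
$$P(x,\cdot)=W\pi(x,\cdot),\qquad P'(\cdot,y)=W\pi'(\cdot,y).$$
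Expand $A\otimes A$ and use that $W$ annihilates constants. We get
\begin{equation}\label{expand}
\langle\pi,(A\otimes A)\pi'\rangle=1+\langle P,P'\rangle .
\end{equation}
Note also that $D(\pi)=\E_xD(\pi(x,\cdot))=\E_yD(\pi(\cdot,y))$. Put
$$g(y)=\frac{2y^3\log y}{y^2-1}.$$

\begin{lemma}\label{kernel1}
Let $\kappa\ge7/2$ and $\Delta<g(\kappa-4/3)$. Then every graph $R$ on $[\ell]$ with $\delta(R)\ge(1-1/\kappa)\ell$ has a suitable kernel $A$. Moreover, for some $\theta<1$ and any two couplings,
\begin{equation}\label{two}
\frac\Delta2\log\langle\pi,(A\otimes A)\pi'\rangle\le\theta\,\frac{D(\pi)+D(\pi')}2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
Set $y=\kappa-4/3$, $\tau=1/\kappa$, $\tau'=1/(y+1)$ and $\eta=\tau'-\tau$. We first find a kernel $A\le1/(1-\tau')=1+1/y$ supported on $R$; this is a fractional form of a result of~\cite{Cs2}. A coupling with these properties suffices, as we can average it with its transpose.

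By the max-flow min-cut theorem, we have to show that between any two sets of relative sizes $s$ and $1-a$ there are at least $(1-\tau')(s-a)\ell^2$ ordered edges. We may assume $s\le1-a$. There are at least $s(1-a-\tau)\ell^2$ such edges, so we need $s(a-\eta)\le(1-\tau')a$. This follows from $(1-a)(a-\eta)\le(1-\tau')a$, that is, from
$$a^2-(\tau'+\eta)a+\eta\ge0 .$$
The last inequality holds if $(\tau'+\eta)^2\le4\eta$. This condition reads $(3\kappa+1)^2\le12\kappa^2-4\kappa$, which is true for $\kappa\ge7/2$.

Now $-1/y\le W\le1$, and the rows of $W$ have mean zero. Averaging $(1-W)(W+1/y)\ge0$ over a row gives $\|W(x,\cdot)\|^2\le1/y$. Apply Lemma~\ref{row} with $w=b^2=1/y$, so that $p=1/(y+1)$. By (\ref{hoeffding}), every density $\mu$ satisfies
$$D(\mu)\ge\frac{y^2\log y}{y^2-1}\,r^2=\frac{g(y)}2\|W\mu\|^2 .$$
Applying this to the rows of $\pi$ and the columns of $\pi'$, we obtain
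$$\log(1+\langle P,P'\rangle)\le\frac{\|P\|^2+\|P'\|^2}2\le\frac{D(\pi)+D(\pi')}{g(y)} .$$
This is (\ref{two}) with $\theta=\Delta/g(y)$. Finally, $\log y\le(y-1/y)/2$ gives $g(y)\le y^2$, so $\Delta w^2<1$. \qedf

\subsection{Assigning the vertices of $H$}

Call a map $\sigma:V(H)\to[\ell]$ {\it balanced} if $||\sigma^{-1}(i)|-n/\ell|\le2$ for every $i$. Call it {\it rich} if for every $i$ and every $S\subset[\ell]$ with $|S|\ge0.6\ell$, at least $3^{-\Delta}n/\ell$ vertices $x\in\sigma^{-1}(i)$ have $\sigma(N(x))\subset S$.

\begin{lemma}\label{hom}
If a fixed graph $R$ has a suitable kernel, then a.a.s.\ the random $\Delta$-regular graph $H$ has a balanced, rich homomorphism to $R$.
\end{lemma}

\noindent{\bf Proof:}
Let $A$ be the kernel, and let $\alpha_2,\dots,\alpha_\ell$ be its nontrivial eigenvalues. Fix class sizes equal to $\lfloor n/\ell\rfloor$ or $\lceil n/\ell\rceil$, and let $\Sigma$ be the set of maps with these class sizes. In the pairing model put
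$$Z=\sum_{\sigma\in\Sigma}\ \prod_{xy\in E(H)}A(\sigma(x),\sigma(y)).$$
Only homomorphisms to $R$ contribute to this sum. By Lemma~\ref{psi},
$$\E Z\sim|\Sigma|\prod_{i\ge2}(1+\alpha_i)^{-1/2}.$$

\smallskip\noindent{\it Short cycles.}
Fix $\sigma$ and a family of vertex-disjoint cycles, specified together with their points, of bounded total length $s$. The pairing contains them with probability $(1+o(1))(\Delta n)^{-s}$. The remaining points are then paired uniformly, and by Lemma~\ref{psi} the removal of $2s$ points changes $\Psi_A$ by a factor $1+o(1)$. Families of intersecting cycles span more edges than vertices, so their relative contribution is $O(1/n)$. Summing over the cycles and their colors gives condition (i) of Theorem~\ref{ssc}, with
$$1+\delta_j={\rm tr}\,(A/\ell)^j,\qquad\mbox{that is,}\qquad\delta_j=\sum_{i\ge2}\alpha_i^j .$$
Each row of $A$ has at least $2\ell/3$ positive entries, so the support of $A$ contains a triangle. Hence $\delta_j>-1$ for all $j\ge2$. Since $\Delta\alpha_i^2<1$,
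\begin{equation}\label{cycles}
\exp\Big(\sum_j\lambda_j\delta_j^2\Big)=\prod_{i,j\ge2}\big(1-(\Delta-1)\alpha_i\alpha_j\big)^{-1/2}<\infty .
\end{equation}

\smallskip\noindent{\it The second moment.}
Choose $\sigma,\sigma'\in\Sigma$ independently and uniformly, and write
$$|\sigma^{-1}(i)\cap\sigma'^{-1}(j)|=\frac n{\ell^2}\,\pi(i,j)=\frac n{\ell^2}+\frac{\sqrt n}\ell\,z(i,j).$$
Then $\E Z^2/|\Sigma|^2$ is the expectation of $\Psi_{A\otimes A}$, where the points of $x$ have color $(\sigma(x),\sigma'(x))$. The normalized deviation of the color counts of the points is $\sqrt\Delta\,z$.

We first show that large values of $z$ are negligible. By Stirling's formula a given table $\pi$ has probability at most $n^{O(1)}e^{-nD(\pi)}$, and $O(n^{-(\ell-1)^2/2})e^{-nD(\pi)}$ if $\pi\ge1/2$. The table is within $O(1/n)$ of a coupling. So (\ref{star}) holds for it with an additive error $O(\log n/n)$, and with error $O(1/n)$ if $\pi\ge1/2$. By Lemma~\ref{psi} the table contributes at most
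$$Q\,e^{-(1-\theta)nD(\pi)},$$
where $Q=n^{O(1)}$ in general and $Q=O(n^{-(\ell-1)^2/2})$ if $\pi\ge1/2$. Pinsker's inequality gives $nD(\pi)=\Omega(|z|^2)$. Thus the tables with an entry below $1/2$ contribute $e^{-\Omega(n)}$ in total. The possible values of $z$ lie in a translate of a lattice of rank $(\ell-1)^2$ and mesh $\Theta(n^{-1/2})$. Therefore the total contribution of $|z|>T$ tends to zero as $T\to\infty$, uniformly for large $n$.

By the central limit theorem for hypergeometric tables, $z$ converges in distribution to a standard Gaussian vector on the space of matrices with zero row and column sums. On this space $A\otimes A$ has the eigenvalues $\alpha_i\alpha_j$ with $i,j\ge2$. Its other nontrivial eigenvalues are the $\alpha_i$, each twice, and their factors in Lemma~\ref{psi}(b) cancel against $(\E Z)^2/|\Sigma|^2$. For a standard normal variable $\xi$ and $\beta=\alpha_i\alpha_j$ we have
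$$(1+\beta)^{-1/2}\,\E\exp\Big(\frac{\Delta\beta\xi^2}{2(1+\beta)}\Big)=\big(1-(\Delta-1)\beta\big)^{-1/2}.$$
Hence $\E Z^2/(\E Z)^2$ tends to the value in (\ref{cycles}), which is condition (ii).

\smallskip\noindent{\it Richness.}
Fix $\sigma$, and choose a pairing with probability proportional to its weight. As in (\ref{tilt}), the colors of its pairs are independent with law $A/\ell^2$, conditioned on an event of probability $n^{-O(1)}$. If $|S|\ge0.6\ell$, then $A\le3/2$ gives $\sum_{j\in S}A(i,j)/\ell\ge0.4$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ at least a $0.39$ fraction of the points of color $i$ have a partner whose color is in $S$. Given the colors of the pairs, these points form a uniformly random subset of known size of the points of color $i$. Since $0.39>1/3$, Azuma's inequality shows that $\sigma$ is rich with probability $1-e^{-\Omega(n)}$.

Let $Z'$ be the part of $Z$ coming from rich maps. We have shown that $\E(Z-Z')\le e^{-\Omega(n)}\E Z$. As $\prod_j(X_j)_{r_j}\le n^{O(1)}$, conditions (i) and (ii) hold for $Z'$ as well. By Theorem~\ref{ssc}, a.a.s.\ $Z'>0$ given that $H$ has no loops. So the same is true given that $H$ is simple. \qedf

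\subsection{From clusters to vertices}

The homomorphism may use all edges of the reduced graph, and we cannot make all of them super-regular. We use a random greedy embedding with buffer vertices instead, in the spirit of~\cite{KSSz,ABHKP}. Richness takes the place of super-regularity.

\begin{lemma}\label{embed}
Let $\varepsilon\ll d,1/\Delta$, and let $n$ be large. Let $G$ be a graph of order $n$ with $\delta(G)\ge0.7n$, partitioned as in Lemma~\ref{rl}. Let $H$ be a $\Delta$-regular graph of order $n$ with at most $\sqrt n$ triangles. If $H$ has a balanced, rich homomorphism $\sigma$ to $G_r$, then $H\subset G$.
\end{lemma}

\noindent{\bf Proof:}
Put $\beta=10^{-3}\Delta^{-3}$, and choose $\varepsilon\ll\zeta\ll\eta\ll d,1/\Delta$. The numbers $h_i=|\sigma^{-1}(i)|$ satisfy $m-2\le h_i\le(1+2\varepsilon)m$.

\smallskip\noindent{\it The buffer.}
Select each vertex of $H$ independently with probability $\beta$. Let $B$ consist of the selected vertices which lie in no triangle and have no other selected vertex within distance 3. A vertex in no triangle belongs to $B$ with probability between $\beta/2$ and $\beta$. Put $B_i=B\cap\sigma^{-1}(i)$. By Azuma's inequality we can fix $B$ so that for every $i$:
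\begin{itemize}
\item $\beta m/3\le|B_i|\le2\beta m$ and $|N(B)\cap\sigma^{-1}(i)|\le2\Delta\beta m$;
\item if $|S|\ge0.6\ell$, then at least $3^{-\Delta-1}\beta m$ vertices $x\in B_i$ have $\sigma(N(x))\subset S$.
\end{itemize}
The sets $N(x)$, $x\in B$, are disjoint, and their union $N(B)$ is independent. Split $V_i$ into parts $P_i,Q_i,L_i$ with $|P_i|=h_i-|B_i|+\lceil\eta m\rceil$ and $|Q_i|=\lceil\eta m\rceil$. Then $|P_i|\ge(1-3\beta)m$ and $|L_i|\ge|B_i|-3\eta m$.

\smallskip\noindent{\it The embedding algorithm.}
We embed $H-B$ vertex by vertex in a fixed order, which begins with the sets $N(x)$, $x\in B$, one after the other. Let $\phi$ be the current embedding. For an unembedded vertex $x$ with $j$ embedded neighbors, let $C(x)$ be the set of common neighbors of their images in $V_{\sigma(x)}$. For $U\subset V_{\sigma(x)}$, say that $x$ is {\it $U$-good} if $|C(x)\cap U|\ge(d/2)^j|U|$.

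We keep every unembedded $x$ both $Q_{\sigma(x)}$-good and $L_{\sigma(x)}$-good. When it is the turn of $y$, call $v\in C(y)$ {\it admissible} if $v$ is unused and setting $\phi(y)=v$ preserves this property. By Lemma~\ref{rl}, the second requirement excludes at most $2\Delta\varepsilon m$ vertices. If $P_{\sigma(y)}$ has at least $\zeta m$ admissible vertices, choose $\phi(y)$ uniformly among them. Otherwise call $y$ {\it diverted}, and choose $\phi(y)$ uniformly among the admissible vertices of $Q_{\sigma(y)}$. We halt if $\zeta m$ vertices of some class $\sigma^{-1}(i)$ have been diverted. Until then a diverted vertex has at least $((d/2)^\Delta\eta-2\Delta\varepsilon-\zeta)m\ge\zeta m$ choices.

We claim that the following two statements hold a.a.s.
\begin{itemize}
\item[(A)] For every $i$ and every $U\subset V_i$ with $|U|\ge\eta m$, fewer than $\zeta m$ vertices of $\sigma^{-1}(i)$ ever cease to be $U$-good.
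\item[(B)] For every $i$ and every $v\in V(G)$, at least $\xi m$ vertices $x\in B_i$ have $\phi(N(x))\subset N(v)$, where $\xi=60^{-\Delta}\beta/6$.
\end{itemize}

For (A), note that any $\zeta m$ vertices include $\zeta m/(\Delta^2+1)$ vertices with pairwise disjoint neighborhoods. When a neighbor of a $U$-good vertex is embedded, that vertex ceases to be $U$-good with conditional probability at most $\varepsilon/\zeta$. Taking a union bound over $i$, $U$ and the set of vertices, (A) fails with probability at most
$$\ell\,2^{3m}(\Delta\varepsilon/\zeta)^{\zeta m/(\Delta^2+1)}=o(1).$$

For (B), let $S$ be the set of those $j$ for which $v$ has at least $m/10$ neighbors in $V_j$. Then $|S|\ge0.6\ell$, because $\deg(v)\ge0.7n$. While we embed $y\in N(B)$, we have $C(y)=V_{\sigma(y)}$, and all but $m/20$ vertices of this cluster are admissible vertices of $P_{\sigma(y)}$. So if $\sigma(y)\in S$, then $\phi(y)\in N(v)$ with conditional probability at least $1/20$. The number in (B) therefore dominates a binomial variable with mean at least $2\xi m$. Chernoff's bound and a union bound give (B).

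Fix an outcome satisfying (A) and (B). The algorithm did not halt. Indeed, let $U$ be the set of unused vertices of $P_i$ at the end, so that $|U|\ge\eta m$. A diverted vertex $y\in\sigma^{-1}(i)$ had $|C(y)\cap U|<(\zeta+2\Delta\varepsilon)m$ at its turn, so it was not $U$-good. By (A) there are fewer than $\zeta m$ such vertices.

\smallskip\noindent{\it Embedding the buffer.}
Let $T$ be the set of unused vertices of $G$. Then $|T|=|B|$, and $T$ contains every $L_i$. Join $x\in B$ to $v\in T$ if $\phi(N(x))\subset N(v)$. We need a perfect matching in this bipartite graph. If there is none, then by Hall's theorem there are nonempty sets $X\subset B$ and $U\subset T$ with no edge between them and $|X|+|U|>|T|$. We show that
\begin{equation}\label{hall}
|X\cap B_i|+|U\cap L_i|\le|L_i|\qquad\mbox{for every }i.
\end{equation}
This is clear if $X\cap B_i$ is empty. If $0<|X\cap B_i|<\eta m$, then a vertex of $X\cap B_i$ has at least $(d/2)^\Delta|L_i|>\eta m$ neighbors in $L_i$. None of them is in $U$, and (\ref{hall}) follows. If $|X\cap B_i|\ge\eta m$, then (A) gives $|U\cap L_i|<\eta m$. Applying (B) to a vertex of $U$ gives $|X\cap B_i|\le|B_i|-\xi m$, and (\ref{hall}) follows from $\xi>4\eta$. Summing (\ref{hall}) over $i$, we get $|X|+|U|\le|T|$, a contradiction. \qedf

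\subsection{Finishing the proof}

The last two lemmas combine as follows.

\begin{lemma}\label{reduce}
Let $\kappa_0>\kappa\ge7/2$. Suppose that for every $\ell$, every graph $R$ on $[\ell]$ with $\delta(R)\ge(1-1/\kappa)\ell$ has a suitable kernel. Then a.a.s.\ $\kappa(H)\le\kappa_0$.
\end{lemma}

\noindent{\bf Proof:}
Choose $\varepsilon\ll d\ll1/\kappa-1/\kappa_0$ as required by Lemma~\ref{embed}, and take $M$ from Lemma~\ref{rl}. There are only finitely many graphs $R$ as above with $\ell\le M$. By Lemma~\ref{hom}, a.a.s.\ $H$ has a balanced, rich homomorphism to each of them. Also, a.a.s.\ $H$ has at most $\sqrt n$ triangles. Fix such an $H$. If $\delta(G)\ge(1-1/\kappa_0)n$, then the reduced graph of $G$ is one of these graphs, and Lemma~\ref{embed} gives $H\subset G$. \qedf

\medskip

Now let $k=\lfloor k_\Delta\rfloor+1$. Then $k\ge3$ and $\Delta<f(k)$. For $y=k-1/3$ we have $g(y)\ge2(y+1/y)\log y$ and $\log y\ge\log k-1/(3y)$. Hence
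$$g(y)-f(k)\ge\Big(\frac13+\frac2k\Big)\log k-\frac23\Big(1+\frac1{y^2}\Big)>0,$$
since the first term is increasing in $k$ and so is at least $\log3$. By continuity, Lemma~\ref{kernel1} applies with some $\kappa<k+1$. Lemma~\ref{reduce} shows that a.a.s.\ $\kappa(H)<k+1$. As a.a.s.\ $\chi(H)\ge k$, Theorem~\ref{every} is proved. \qedf

\subsection{Strengthening Theorem~\ref{every}}

Lemma~\ref{kernel1} loses a constant in $\kappa$ at two places: in the choice of the kernel, and by treating the rows of $\pi$ separately. We now remove both losses.

\begin{lemma}\label{kernel2}
There is an absolute constant $C_2$ such that if $\kappa$ is large and $\Delta\le f(\kappa)-C_2$, then every graph $R$ on $[\ell]$ with $\delta(R)\ge(1-1/\kappa)\ell$ has a suitable kernel.
\end{lemma}

Near $k_\Delta$ we have $f'(x)\sim2\log\Delta$. So Lemmas~\ref{kernel2} and~\ref{reduce} give the upper bound of Theorem~\ref{sharp}.

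\medskip

\noindent{\bf Proof:}
Put $\tau=1/\kappa$ and $L=\log\kappa$. In this proof all asymptotic notation refers to $\kappa\to\infty$, with absolute implied constants.

\smallskip\noindent{\it Step 1: the kernel.}
Consider the symmetric matrices $F$ with entries in $[0,1]$ and row means $d_i\le\tau$, such that $F(i,j)=1$ whenever $ij\notin E(R)$. Take one with maximal sum of entries, and let $I=\{i:d_i<\tau\}$. By maximality $F=1$ on $I\times I$, so $|I|\le\tau\ell$.

Map a density $u\le2$ to $c/(1-Fu)$, where $c$ is chosen to make the mean 1. The image is a density equal to $1+O(\tau)$ everywhere. By Brouwer's theorem this map has a fixed point $u$. Then
$$A(i,j)=u(i)u(j)(1-F(i,j))/c$$
is a kernel supported on $R$.

From $u=1+O(\tau)$ we get $Fu(i)=d_i+O(\tau^2)$, and so $u(i)=c/(1-d_i)+O(\tau^2)$. As $\E u=1$ and $|I|\le\tau\ell$, it follows that $c=1-\tau+O(\tau^2)$ and that $u=1+O(\tau^2)$ outside $I$. Consequently $u\le1+O(\tau^2)$ everywhere, and $\E(u-1)^2=O(\tau^3)$. In particular, $A\le1+\tau+O(\tau^2)$. The density $\nu=(1-F(i,\cdot))/(1-d_i)$ is at most $1/(1-\tau)$, and $A(i,\cdot)=\nu u/\E(\nu u)$. Hence
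$$\|A(i,\cdot)\|^2\le\frac1{1-\tau}\cdot\frac{\E(\nu u^2)}{(\E\,\nu u)^2}\le\frac{1+O(\tau^3)}{1-\tau}.$$
So for an absolute constant $C_0$, Lemma~\ref{row} applies with
$$w=\tau+C_0\tau^2,\qquad b^2=\tau+\tau^2+C_0\tau^3,\qquad p=\tau(1+O(\tau)).$$
Clearly $A\le3/2$ and $\Delta w^2<1$. It remains to prove (\ref{star}).

\smallskip\noindent{\it Step 2: a single row.}
We claim that for an absolute constant $C_1$ and $L'=L-C_1\tau$, every density $\mu$ satisfies
\begin{equation}\label{single}
D(\mu)\ge L'a+a(1-a),\qquad\mbox{where }a=r^2=\|W\mu\|^2/b^2 .
\end{equation}
Put $\Lambda=\log(1/p)=L+O(\tau)$ and $\psi=\kl(p+(1-p)r,p)$. By Lemma~\ref{row} it is enough to show that $\psi-\Lambda a-a(1-a)\ge-O(p)a$.

If $r\le1/(4\Lambda)$, then the standard bound $\kl(v,p)\ge(v-p)^2/(2v)$ for $v\ge p$ gives $\psi\ge(\Lambda+1)a$. Otherwise $r\ge p$, and therefore $\psi\ge r\log(r/p)+(1-r)\log(1-r)$. With $v=\min(r,1-r)$ this yields
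$$\psi-\Lambda a-a(1-a)\ge v\big((1-v)\Lambda-\log(e/v)-2\big).$$
The right side is non-negative if $v\ge1/(4\Lambda)$. In the remaining case $v=1-r<1/(4\Lambda)$, and the right side is at least $v\log(v/(e^4p))\ge-e^3p\ge-4e^3pa$. This proves (\ref{single}).

\smallskip\noindent{\it Step 3: the structure of a counterexample.}
Let $\pi$ be a coupling. Define $P,P'$ as in (\ref{expand}) with $\pi'=\pi$, and put
$$a(x)=\|P(x,\cdot)\|^2/b^2,\qquad a'(y)=\|P'(\cdot,y)\|^2/b^2,\qquad t=\langle P,P'\rangle/b^2\le1 .$$
Let $2s=f(\kappa)-2C_1-4$. We prove that $s\log(1+b^2t)\le D(\pi)$. This gives (\ref{star}) with $C_2=2C_1+5$ and $\theta=\Delta/(\Delta+1)$.

Suppose that the inequality fails. Then $t>0$. We have $sb^2=L+L\tau/2-(C_1+2)\tau+o(\tau)$, $sb^4=L\tau+o(\tau)$ and $sb^6=o(\tau)$. Expanding the logarithm, we get
\begin{equation}\label{bad}
D(\pi)<L't+\eta-\tau t,\qquad\mbox{where }\eta=L\tau\,t(1-t).
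\end{equation}
On the other hand, (\ref{single}) gives $D(\pi)\ge L'\E a+\E\,a(1-a)$, and the same holds for $a'$. Add these two inequalities and use $\E a+\E a'-2t=\|P-P'\|^2/b^2$. It follows that
\begin{equation}\label{near}
L'\|P-P'\|^2/b^2+\E\,a(1-a)+\E\,a'(1-a')<2\eta-2\tau t .
\end{equation}
In particular $\tau t<\eta$, so $t<1$. Moreover, both $\E a$ and $\E a'$ are less than $t+\eta$, and their sum is at least $2t$. So both are $t+O(\eta)$.

Let $X=\{x:a(x)\ge1/2\}$ and $Y=\{y:a'(y)\ge1/2\}$. By (\ref{near}), both $\E|a-1_X|$ and $\E|a'-1_Y|$ are $O(\eta)$. Hence $X$ and $Y$ have measure $t+O(\eta)$.

\smallskip\noindent{\it Step 4: using both marginals.}
The matrix $K=1+W/w$ is a kernel bounded by $\Gamma=1+1/w$. So $\rho=1+P/w$, whose rows are $K\pi(x,\cdot)$, is a coupling bounded by $\Gamma$. We claim that
\begin{equation}\label{mass}
\E(\rho\,1_{X\times Y^c})=O(\eta).
\end{equation}
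Indeed,
$$\E_y\,\rho(1-\rho/\Gamma)=1-\big(1+a(x)b^2/w^2\big)/\Gamma=1-a(x)+O(\tau).$$
So the entries with $x\in X$ and $\rho\le\Gamma/2$ contribute $O(\eta+\tau t)=O(\eta)$ to (\ref{mass}). Where $\rho>\Gamma/2$, we have $\rho=O(\tau(\rho-1)^2)=O(P^2/b^2)$. By (\ref{near}),
$$\E(P^21_{y\notin Y})/b^2\le2\|P-P'\|^2/b^2+2\E(a'1_{Y^c})=O(\eta).$$
This proves (\ref{mass}).

Since $\rho$ is a coupling and the measures of $X$ and $Y$ differ by $O(\eta)$, we also have $\E(\rho\,1_{X^c\times Y})=O(\eta)$. But $X^c\times Y$ has measure $(1+o(1))t(1-t)$, and this costs entropy. By convexity, $D(\pi(x,\cdot))\ge D(\rho(x,\cdot))=\E_y(\rho\log\rho-\rho+1)$. The last integrand is non-negative and at least $1/2-\rho$. Thus the rows outside $X$ contribute at least $(1/2-o(1))t(1-t)$ to $D(\pi)$. By (\ref{single}), the rows in $X$ contribute at least $L'\E(a1_X)=L't-O(L\eta)$. As $L\eta=o(t(1-t))$, we obtain
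$$D(\pi)\ge L't+(1/2-o(1))\,t(1-t),$$
which contradicts (\ref{bad}). \qedf

\section{On the lower bound}

Tur\'an graphs only give integer values of $\kappa$. We get the values in between by replacing one class with a finer structure.

Let $b=\lceil\log\Delta\rceil$, and let $\kappa$ be the largest multiple of $1/b$ with $f(\kappa)\le\Delta-4\log b$. Then $\kappa=k_\Delta-O(\log\log\Delta/\log\Delta)$. Split a set of $\kappa b$ indices into blocks of size $b$ and one last block of size $b'$, where $b\le b'<2b$. Define a symmetric $0$--$1$ matrix $F$ as follows. It is 0 between different blocks and 1 inside each block but the last. On the last block, identified with ${\mathbb Z}_{b'}$, let $F(i,j)=1$ exactly when $i+j\in\{0,\dots,b-1\}$. Every row of $F$ has $b$ ones.

Divide $n$ vertices into $\kappa b$ classes whose sizes differ by at most 1. Join two vertices if $F$ is 0 on their pair of classes. The resulting graph $G$ has $\delta(G)\ge(1-1/\kappa)n-O(1)$.

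Let the {\it type} of a vertex of $G$ be its block, except that in the last block the type is the class. Adjacency depends only on the types. The last block holds at most a $2/\kappa+o(1)$ fraction of the vertices, so the number of ways to assign types to $V(H)$ with the right frequencies is at most
$$\exp\Big(n\Big(\log\kappa+\frac{2\log b}\kappa+o(1)\Big)\Big).$$
By Lemma~\ref{psi}(a), such an assignment maps all edges to adjacent types with probability at most $(1-1/\kappa+o(1))^{\Delta n/2}$. Since $\log\frac\kappa{\kappa-1}>\frac2{2\kappa-1}$, we have
$$\log\kappa+\frac{2\log b}\kappa+\frac\Delta2\log\Big(1-\frac1\kappa\Big)<\frac{f(\kappa)+4\log b-\Delta}{2\kappa-1}\le0 .$$
So a.a.s.\ $H\not\subset G$, and $\kappa(H)\ge\kappa-o(1)$. This completes the proof of Theorem~\ref{sharp}. \qedf

\medskip

\noindent{\bf Proof of Corollary~\ref{chi}:}
There are $(2+o(1))\log k$ degrees $\Delta$ with $k-1\le k_\Delta<k$. For all but $O(\log\log k)$ of them, Theorem~\ref{sharp} shows that a.a.s.\ $k-1<\kappa(H)<k-c$ for some $c=c(\Delta)>0$. Then $H$ is contained in the $k$-partite Tur\'an graph, so $\chi(H)\le k$. Since a.a.s.\ $\chi(H)>k_\Delta$, we get $\chi(H)=k$. \qedf

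\section{On bipartite expanders}

In this section we prove Theorem~\ref{bip}. We use the bipartite pairing model, in which the points of one side are matched to those of the other side uniformly at random. Here the numbers of cycles of even length $j$ are asymptotically independent Poisson variables with means $\lambda_j=(\Delta-1)^j/j$; see~\cite{W}.

Suppose that each side has $N$ colored points, with parameters $\mu,z$ and $\mu',z'$. Identity (\ref{tilt}) holds with $N$ pairs, a separate density for each side, and the counts of both sides prescribed. In the situation of Lemma~\ref{psi}(b), the covariance matrix of the counts, divided by $N/q$, now has the eigenvalues $1\pm\beta_i$. Hence Lemma~\ref{psi} holds with $\langle\mu,B\mu'\rangle^N$ in (a), and with the product in (b) taken over the eigenvalues $\pm\beta_i$ and the coordinates $(z_i\pm z_i')/\sqrt2$.

\smallskip\noindent{\it The upper bound.}
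We check that Lemma~\ref{hom} holds in this model for the kernels of Lemma~\ref{kernel1}. Let $\Sigma$ consist of the maps with fixed, nearly equal class sizes on each side. These maps are balanced. The cycle count gives $\delta_j=\sum_{i\ge2}\alpha_i^j$ for even $j$, and so
$$\exp\Big(\sum_j\lambda_j\delta_j^2\Big)=\prod_{i,j\ge2}\big(1-(\Delta-1)^2\alpha_i^2\alpha_j^2\big)^{-1/2}.$$
In the second moment there are two independent tables $\pi,\pi'$, one for each side. By (\ref{two}) their contribution has the exponential factor $e^{-(1-\theta)n(D(\pi)+D(\pi'))/2}$, so large values of $z$ and $z'$ are negligible as before. The coordinates $(z_i\pm z_i')/\sqrt2$ tend to independent standard normal variables. The Gaussian integrals, with $\beta=\pm\alpha_i\alpha_j$, therefore multiply to the product displayed above. The richness argument applies to each side separately.

Thus Lemma~\ref{hom} holds, and Lemma~\ref{embed} is deterministic. The proof of Theorem~\ref{every} now gives $\kappa(H)<\lfloor k_\Delta\rfloor+2$ a.a.s., for every $\Delta\ge3$.

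\smallskip\noindent{\it The lower bound.}
Fix a small $\gamma>0$ and an integer $b\ge9/\gamma^2$. Let $\Delta$ be large, let $q$ be the largest even integer with $q\le(1-2\gamma)b\Delta/(2\log\Delta)$, and put $\kappa=q/b$. By Friedman's theorem~\cite{F} there is a $b$-regular graph on $[q]$ whose adjacency matrix $F$ has second eigenvalue at most $3\sqrt b\le\gamma b$. Construct $G$ from $F$ as in the previous section, so that $\delta(G)\ge(1-1/\kappa)n-O(1)$.

An embedding of $H$ assigns classes to its vertices. The class densities of the two sides are $\mu=1+h$ and $\mu'=1-h+o(1)$, where $\E h=0$ and $|h|\le1+o(1)$. Therefore
$$\langle\mu,F\mu'\rangle=1/\kappa-\langle h,Fh\rangle+o(1)\ge(1-\gamma)/\kappa-o(1).$$
The expected number of such assignments which respect the edges is at most
$$n^{O(1)}q^n\big(1-(1-\gamma)/\kappa+o(1)\big)^{\Delta n/2}.$$
This tends to zero, because $q<\Delta$ and $2\kappa\log\Delta\le(1-2\gamma)\Delta$. So a.a.s.\ $\kappa(H)\ge\kappa-o(1)$. As $\gamma$ was arbitrary, Theorem~\ref{bip} follows. \qedf

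\medskip

We have not proved that a.a.s.\ $\kappa(H)\le\chi(H)$ for random regular graphs of {\it every} degree. For large $k$, Theorem~\ref{sharp} leaves this open only for a bounded number of degrees just below $f(k)$, the range in which $k$-colorability is lost.

\end{document}
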